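# The attainable quantum noise spectra of lossy laser interferometers

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon loss puts a floor under the quantum noise of a laser interferometer, and the power fluctuations in its arms limit its sensitivity integrated over frequency. These two limits do not say which noise spectra can actually be realized. Here the question is answered by a logarithmic sum rule that contains both. It holds for arbitrary states of light and arbitrary quantum feedback, includes radiation pressure, and requires no linearization. Conversely, every rational spectrum that obeys it is realized by a bright carrier, ideal squeezers, passive filters and homodyne detectors. At equal power, loss and power fluctuations, injected squeezed vacuum comes within a factor of 1.30 in noise power of any strategy, and this constant is sharp. Close to the loss floor, squeezing inside the feedback loop leaves exponentially less excess noise than any injected state. A second tight sum rule covers a shot-noise-limited cavity with additional injection and readout loss.

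## 1 Introduction

A laser interferometer turns a time-dependent phase difference between its arms into a photocurrent, and it is judged by the noise spectrum of this measurement. Squeezed vacuum injected into the dark port lowers the spectrum [Caves (1981)]. The review by [Schnabel (2017)] concludes that this combination of coherent light and squeezed vacuum (CSV) is practically optimal. The argument is a comparison with the loss limit on the phase variance,

$$S\ \ge\ S_0=\frac{\epsilon}{\bar n},\qquad \epsilon=\frac{1-\eta}{\eta},\tag{1}$$

where $\bar n$ is the mean photon number per measurement and $\eta$ the transmission. GEO 600 operated 8% above this limit in amplitude [Demkowicz-Dobrzański et al. (2013)].

That comparison concerns a single phase. A detector with cavities can redistribute its sensitivity over sideband frequencies $\Omega$, subject to

$$\langle 1/S\rangle_\Omega\ \le\ \bar n V.\tag{2}$$

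Here $\langle\cdot\rangle_\Omega$ is the average over one free spectral range, and $V$ is the variance of the photon number difference of the arms in units of shot noise. For $V=1$ this is the sensitivity-bandwidth limit of [Mizuno (1995)]. In general it is the integrated energetic quantum limit [Braginsky et al. (2000); Tsang et al. (2011)].

Both limits have since been developed further. [Miao et al. (2019)] and [Korobko et al. (2023)] derived loss limits for cavity-enhanced detectors, which the scheme of [Vermeulen et al. (2026)] reaches at infinite squeezing. Active filters widen the bandwidth by enlarging the power fluctuations [Korobko et al. (2019); Li et al. (2020)]. Optimal readouts of a given linear detector were found by [Gardner et al. (2024); Ding et al. (2026)]. For arbitrary control, [Górecki et al. (2024)] treat a single parameter of a lossy mode, and [Polloreno et al. (2022)] bound the frequency-integrated Fisher information.

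Two works come closest to the present one. [Wan and Lasenby (2022)] bound the growth of the Fisher information for any given waveform under arbitrary control, and relate the bandwidth to the generator's variance. [Chaudhuri et al. (2018)] apply the integral constraint of [Bode (1945)] and [Fano (1950)] to dark-matter receivers with passive matching networks. To my knowledge, the set of spectra attainable under general quantum control has not been determined.

This paper shows that the set is described by

$$\boxed{\ \Big\langle \ln\frac{S(\Omega)}{S(\Omega)-S_0}\Big\rangle_\Omega\ \le\ \ln(1+\epsilon V)\ }\tag{3}$$

with $S\ge S_0$. Section 3 proves that this condition is necessary, and Sec. 4 that it is sufficient for a bright carrier and ideal components. Section 5 determines how far CSV is from the optimum. Section 6 adds injection and readout loss.

## 2 Description of a general lossy interferometer

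### 2.1 Round trips and strategies

Time is divided into round trips $t=1,\dots,N$ of duration $\tau=2L/c$, where $L$ is the arm length. Let $\hat n_t$ and $\hat D_t$ be the sum and the difference of the photon numbers entering the two arms in round trip $t$. The signal acts as $\exp(i\phi_t\hat D_t/2)$. It is thus taken to be constant during a round trip, which is accurate well below the free spectral range. The light in each arm then passes a beam splitter of transmission $0<\eta<1$ with vacuum at its other input. The lost light is inaccessible.

A *strategy* consists of an initial state, signal-independent quantum operations between the round trips, and a final measurement. All three may involve any auxiliary systems. This covers recycling cavities, internal squeezers, non-Gaussian states, feedback and error correction. It also covers radiation pressure, with the mirrors as auxiliary systems, and any further loss.

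We purify the state and the operations, defer all measurements, and work in the Heisenberg picture with state vector $|\Psi\rangle$. The resources are the time averages

$$\bar n=\frac1N\sum_t\langle\hat n_t\rangle,\qquad V=\frac{1}{N\bar n}\sum_t\Delta^2\hat D_t,\tag{4}$$

both assumed finite. For single-pass CSV with a bright carrier, $V=e^{2r}$ is the anti-squeeze factor.

### 2.2 The noise spectral density

Let $J$ be the quantum Fisher information matrix of the accessible final state with respect to the phases $\phi_t$. A weak waveform $\varphi$ has a squared signal-to-noise ratio of at most $\varphi^{T}J\varphi$ in any observable [Braunstein and Caves (1994)]. We define

$$\frac1{S(\Omega)}=\frac1N\sum_{t,t'}J_{tt'}\cos\big[\Omega\tau(t-t')\big],\qquad G(\Omega)=\frac{1}{1-S_0/S(\Omega)}.\tag{5}$$

The first expression adds the information on a cosine signal and on a sine signal. No stationarity is assumed. For a long record with stationary Gaussian noise, the same formula applied to the record's Fisher matrix gives the usual signal-normalized noise spectrum, in units of phase variance per round trip. That spectrum can only lie above $S$.

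The quantity $G$ equals 1 where the detector is blind and diverges where it reaches the loss floor.

## 3 A sum rule for the quantum noise

### 3.1 The record left by the lost photons

Let $\hat\Lambda_t$ be the difference of the photon numbers lost from the two arms in round trip $t$, and write

$$\hat\Lambda_t=(1-\eta)\hat D_t+\hat\xi_t .$$

If $\hat a$ is an arm mode and $\hat v$ the vacuum mode it meets, the lost mode is $\hat l=\sqrt\eta\,\hat v-\sqrt{1-\eta}\,\hat a$. Hence

$$\hat l^\dagger\hat l-(1-\eta)\hat a^\dagger\hat a=\eta\,\hat v^\dagger\hat v-\sqrt{\eta(1-\eta)}\,(\hat v^\dagger\hat a+\hat a^\dagger\hat v).$$

Since $\hat v|\Psi\rangle=0$, we find

$$\hat\xi_t|\Psi\rangle=-\sqrt{\eta(1-\eta)}\,\big(\hat v_{1,t}^\dagger\hat a_{1,t}-\hat v_{2,t}^\dagger\hat a_{2,t}\big)|\Psi\rangle,\tag{6}$$

summed over temporal modes if there are several per round trip.

This vector has exactly one photon in the modes $\hat v_{j,t}$. The operators $\hat D_{t'}$ with $t'\le t$ and $\hat\Lambda_{t'}$ with $t'<t$ do not act on these modes, so they leave them empty. Writing $(A,B)$ for the symmetrized covariance and $\|A\|^2=(A,A)$, it follows that

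$$(\hat\xi_t,\hat D_{t'})=0\ \ (t'\le t),\qquad(\hat\xi_t,\hat\Lambda_{t'})=0\ \ (t'<t),\qquad(\hat\xi_t,\hat\xi_{t'})=\eta(1-\eta)\langle\hat n_t\rangle\,\delta_{tt'}.\tag{7}$$

### 3.2 Derivation of the sum rule

The first step is the purification method of [Fujiwara and Imai (2008); Escher et al. (2011)], which [Tsang (2013)] applied to waveforms. A signal $x\varphi_t$ changes the total state with generator $\sum_t\varphi_t\hat D_t/2$. An additional unitary $\exp(-ix\sum_t\chi_t\hat\Lambda_t/2)$ on the lost light leaves the accessible state unchanged.

The Fisher information of a pure state is four times the variance of its generator, and discarding the lost light cannot increase it. We substitute $\hat D_t=(\hat\Lambda_t-\hat\xi_t)/(1-\eta)$ and redefine the free real numbers $\chi_t$ to obtain

$$\varphi^TJ\varphi\ \le\ \frac1{(1-\eta)^2}\Big\|\sum_t\big(\varphi_t\hat\xi_t-\chi_t\hat\Lambda_t\big)\Big\|^2.\tag{8}$$

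The second step is the passage to frequencies. Let $z=e^{i\Omega\tau}$ and $\tilde A=N^{-1/2}\sum_tz^t\hat A_t$. The covariance is extended to complex coefficients, antilinearly in its first argument. Define

$$\nu=\eta(1-\eta)\bar n,\qquad R=\frac{\sqrt\eta}{\nu}\,(\tilde\xi,\tilde\Lambda),\qquad W=\frac{\eta}{\nu}\,\|\tilde\Lambda\|^2.\tag{9}$$

Physically, $W$ is the noise spectrum of the lost light relative to shot noise, and $R$ is the reflectivity of the detector as seen from the loss port.

For a complex number $\chi$, apply Eq. (8) to the real parts and to the imaginary parts of $\varphi_t=z^t$, $\chi_t=\chi z^t$. Adding the two results gives $1/S\le\|\tilde\xi-\chi\tilde\Lambda\|^2/(1-\eta)^2$. By Eq. (7), $\|\tilde\xi\|^2=\nu$. Minimizing over $\chi$ therefore yields

$$\frac{S_0}{S}\le1-\frac{|R|^2}{W},\qquad\text{that is,}\qquad G\le\frac{W}{|R|^2}.\tag{10}$$

The third step uses causality. By Eq. (7), the sum

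$$(\tilde\xi,\tilde\Lambda)=\frac1N\sum_{t,t'}z^{t'-t}(\hat\xi_t,\hat\Lambda_{t'})$$

contains no negative powers of $z$, and its constant term is $\nu$. So $R$ is a polynomial in $z$ with $R(0)=\sqrt\eta$, whatever the strategy. Jensen's formula gives

$$\langle\ln|R|^2\rangle_\Omega\ge\ln|R(0)|^2=\ln\eta.\tag{11}$$

Parseval's identity and Eq. (7) give

$$\langle W\rangle_\Omega=\frac{\eta}{N\nu}\sum_t\|\hat\Lambda_t\|^2=\eta+(1-\eta)V.\tag{12}$$

Neither $R$ nor $W$ has more than finitely many zeros, so we may average the logarithm of Eq. (10). Concavity gives $\langle\ln W\rangle_\Omega\le\ln\langle W\rangle_\Omega$, and Eqs. (11) and (12) complete the proof of Eq. (3).

*Every strategy, of any duration and at any photon number, obeys $S\ge S_0$ and $\langle\ln G\rangle_\Omega\le\ln(1+\epsilon V)$.*

### 3.3 Consequences

In terms of the single-sided strain spectral density $S_h(f)$, the total arm power $P$ and the optical angular frequency $\omega$, the sum rule reads

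$$\int_0^{c/4L}\!df\,\ln\frac{S_h}{S_h-S_{h,0}}\ \le\ \frac{c}{4L}\ln(1+\epsilon V),\qquad S_{h,0}=\frac{\epsilon\hbar c^2}{2L^2\omega P}.\tag{13}$$

Equation (2) follows from Eq. (3), because $\ln G\ge S_0/S$ and $\ln(1+\epsilon V)\le\epsilon V$. For a white spectrum, Eq. (3) becomes

$$S\ \ge\ \frac{\eta/V+1-\eta}{\eta\,\bar n}.\tag{14}$$

This is the CSV noise for $V=e^{2r}$, and it has the form of the single-phase bound of [Escher et al. (2011)]. The 8% of GEO 600 ($\eta=0.62$, $V=10$) is thus the price of finite $V$, and no feedback can remove it at all frequencies.

If $G\ge G_B$ is required on a fraction $\beta$ of the free spectral range, then

$$G_B\le(1+\epsilon V)^{1/\beta}.\tag{15}$$

With $x=\epsilon V/\beta$, the noise level in the band is therefore at least $S_0/(1-e^{-x})$. Equations (1) and (2) give only $S_0\max(1,1/x)$. At $x=1$ the new bound is higher by a factor of 1.58.

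The sum rule also fixes the best spectrum for a source with energy spectrum $\Phi(\Omega)$. The task is to maximize $\langle\Phi/S\rangle_\Omega$. Maximizing $\Phi\,(1-1/G)-\Phi_0\ln G$ at each frequency gives $G=\max(1,\Phi/\Phi_0)$, where the multiplier $\Phi_0$ is set by equality in Eq. (3).

### 3.4 Conclusions

A detector has a fixed budget $\ln(1+\epsilon V)$, and sensitivity at any frequency costs $\ln G$. This cost diverges at the loss floor. At finite $V$, the floor can be touched at single frequencies but never across a band.

## 4 Reaching the sum rule with squeezed light

### 4.1 The bright carrier

We use quadratures $X=\hat a+\hat a^\dagger$ and $Y=-i(\hat a-\hat a^\dagger)$, which have unit vacuum variance. In every round trip the common mode $\hat a_c$ of the arms is freshly prepared in a coherent state of real amplitude $\alpha$, and afterwards discarded.

With the differential mode $\hat d$ we have $\hat D=\hat a_c^\dagger\hat d+\hat d^\dagger\hat a_c$. At zero signal the two modes decouple, and the first derivative of the state of $\hat d$ with respect to $\phi_t$ is generated exactly by $\alpha X_d/2$. The Fisher information can therefore be calculated from

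$$\hat d'=\sqrt\eta\,\hat d+\sqrt{1-\eta}\,\hat v,\tag{16}$$

with the signal written as a displacement of $Y_v$ by $\alpha\phi_t/\sqrt\epsilon$.

If $\hat d$ has zero mean and carries $n_d$ photons, then $\langle\hat n\rangle=\alpha^2+n_d$ and $\Delta^2\hat D=\alpha^2\Delta^2X_d+n_d$. Below, $n_d$ is finite and independent of $\alpha$. Hence $\bar n=\alpha^2$ and $V=\Delta^2X_d$, up to relative corrections of order $1/\bar n$.

The mirrors are held fixed in this section. For suspended mirrors in the linear regime, back-action can be cancelled by an auxiliary oscillator of opposite susceptibility [Tsang and Caves (2010)], which leaves $X_d$ unchanged.

### 4.2 A round trip between two squeezing gates

The aim is to make the round trip behave like a passive one with a different loss but the same floor $S_0$. An entangled idler makes this possible. Idlers play a related role in noise sensing [Shi and Zhuang (2023)].

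Before the round trip, a circulating mode $m$ and a vacuum mode $b$ are transformed into the arm mode $d$ and an idler $i$:

$$X_d=\sqrt V X_m,\quad Y_d=\frac{Y_m-gY_b}{\sqrt V},\qquad X_i=X_b+gX_m,\quad Y_i=Y_b.\tag{17}$$

The idler is stored for one round trip. With $\tan\vartheta=\sqrt{\epsilon V}$, a second gate then produces modes $A$ and $B$:

$$X_A=\frac{\sqrt{\eta/V}}{\cos\vartheta}X_d',\quad Y_A=\cos\vartheta\Big(\sqrt{V/\eta}\;Y_d'+gY_i\Big),\qquad X_B=X_i-g\sqrt{\eta/V}\,X_d',\quad Y_B=Y_i.\tag{18}$$

Both maps preserve the commutators, so each can be built from beam splitters and two single-mode squeezers [Braunstein (2005)].

Define the orthogonal modes

$$\hat q=\hat m\cos\vartheta+\hat v\sin\vartheta,\qquad\hat w=\hat v\cos\vartheta-\hat m\sin\vartheta,\tag{19}$$

and set $\lambda=\sqrt{\eta(1-\eta)/V}$. We insert Eqs. (16) and (17) into Eq. (18). With $\lambda\tan\vartheta=1-\eta$ and $\eta\tan\vartheta=\lambda V$, the result is

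$$Y_A=Y_q,\quad Y_B=Y_b,\qquad X_A=X_q-\lambda(V-1)X_w,\quad X_B=X_b-\frac{\lambda g}{\cos\vartheta}X_w.\tag{20}$$

Next, $A$ and $B$ meet on a beam splitter with amplitudes $0\le\mu<1$ and $\bar\mu=\sqrt{1-\mu^2}$. The output $\hat p=\mu\hat A-\bar\mu\hat B$ is kept. The phase quadrature of the other output, $\hat o=\bar\mu\hat A+\mu\hat B$, is detected. The choice $g=(V-1)(\mu/\bar\mu)\cos\vartheta$ cancels $X_w$ in the kept mode, so that

$$\hat p=\mu\hat q-\bar\mu\hat b,\qquad Y_o=\bar\mu Y_q+\mu Y_b.\tag{21}$$

Equations (19) and (21) describe two ordinary beam splitters. Everything that is kept or detected behaves as in a passive interferometer with round-trip loss $\sin^2\vartheta$. The signal remains the same displacement of $Y_v$.

### 4.3 Closing the loop

The mode $p$ passes a lossless passive filter with real coefficients and transfer function $F(z)$. It then becomes $m$ in the next round trip. The filter's other inputs are in vacuum, and the phase quadratures of its other outputs are detected. The whole network starts in vacuum.

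The equivalent network of Eqs. (19) and (21) is passive. At zero signal $m$ therefore stays in vacuum, which gives $\Delta^2X_d=V$ and $4n_d=V+(1+g^2)/V-2$. The detected quadratures carry independent white noise of unit variance.

With $\Gamma=\mu zF$, the transfer function from $v$ to $w$ is

$$H(z)=\frac{\cos\vartheta-\Gamma(z)}{1-\Gamma(z)\cos\vartheta}.\tag{22}$$

The loop is stable because $|\Gamma|\le\mu<1$ on the closed unit disc. By energy conservation, the fraction $1-|H|^2$ of the signal power reaches the detectors. Transients decay exponentially, so for $N\to\infty$ the measured spectrum is $S=S_0/(1-|H|^2)$, that is, $G=1/|H|^2$.

Now let a target $S$ be given as a rational function of $\cos\Omega\tau$, with $S_0\le S<\infty$ and $S\not\equiv S_0$. The network is found as follows.

1. By the Fejér–Riesz theorem, $1/G=|H|^2$ for a real rational $H$ with $H(0)>0$, no poles in the closed disc and no zeros in the open disc. Since $S$ is bounded, $\max|H|<1$.
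2. For such a function Jensen's formula is an equality, $\langle\ln G\rangle_\Omega=-\ln H(0)^2$. Choosing $\cos\vartheta=H(0)$ therefore gives $\ln(1+\epsilon V)=\langle\ln G\rangle_\Omega$.
3. Inverting Eq. (22) gives $\Gamma=(\cos\vartheta-H)/(1-H\cos\vartheta)$, with $\Gamma(0)=0$ and $\max|\Gamma|<1$. We set $\mu=\max|\Gamma|$. If $\mu=0$, then $g=0$ and the network is plain CSV.
4. Otherwise, $F=\Gamma/(\mu z)$ is real, rational and bounded by 1 on the disc, by the Schwarz lemma. Every such function is a transfer function of a lossless network of finitely many beam splitters and delays $\tau$ [Darlington (1939); Vaidyanathan (1985)].

*In the limit of a bright carrier and a long measurement, every such spectrum is realized with exactly the smallest $V$ that Eq. (3) allows.*

A continuous $G$ that obeys Eq. (3) strictly lies below a trigonometric polynomial that also obeys it, by the Weierstrass theorem. It can therefore be matched or surpassed. In particular, Eq. (15) can be approached arbitrarily closely.

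The simplest example needs no filter. For $F=1$ and $\mu=\cos\vartheta$, Eq. (22) gives

$$S(\Omega)=S_0\Big[1+\frac{4(1+\epsilon V)}{(\epsilon V)^2}\sin^2\frac{\Omega\tau}{2}\Big].\tag{23}$$

### 4.4 Conclusions

Finite Gaussian squeezing and homodyne detection exhaust the sum rule. At given $\bar n\gg1$, $\eta$ and $V$, neither non-Gaussian states nor error correction can provide a better spectrum.

## 5 How close to optimal is injected squeezed light?

### 5.1 A universal guarantee

Take any strategy with $S_0<S<\infty$ and put $x(\Omega)=\ln G$. Compare it with a single-pass CSV interferometer with fixed mirrors and the squeezing spectrum $e^{2r(\Omega)}=x(\Omega)/\epsilon$. Negative $r$ means amplitude squeezing. By Eq. (3), the variance needed is $\langle e^{2r}\rangle_\Omega\le V$.

Equation (16) gives $S_{\rm CSV}=S_0(1+1/x)$, and therefore

$$\frac{S_{\rm CSV}}{S}=\Big(1+\frac1x\Big)\big(1-e^{-x}\big)\ \le\ 1.298\ldots\tag{24}$$

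at every frequency. The maximum lies at the unique positive root of $e^x=1+x+x^2$, which is $x\approx1.793$.

### 5.2 The limit of passive interferometers

Cavities and other injected states cannot close this gap. By an *injection scheme* I mean a passive, time-invariant interferometer with a bright carrier and fixed mirrors. It may contain any number of tuned or detuned cavities. The injected state and the readout are arbitrary, and may use entangled reference beams.

For a bright carrier, Eq. (9) reduces to $R=(\tilde X_v,\tilde X_l)$, where $\hat l$ is the lost differential mode. In a passive network $\hat l=K(z)\hat v+\dots$ with $|K|\le1$, and the omitted terms are independent of $\hat v$. Writing $K=\sum_kK_kz^k$, we obtain

$$R=\sum_{k<N}(1-k/N)\,z^k\,\mathrm{Re}K_k .$$

This is an average of values of $K$ and $K^*$ with the nonnegative Fejér kernel. Hence $|R|\le1$.

Suppose that $G\ge G_B$ on a fraction $\beta$ of the frequencies, and that $V\ge1$. Let $-\delta\le0$ be the contribution of the remaining frequencies to $\langle\ln|R|^2\rangle_\Omega$. By Eq. (11), the band contributes at least $\ln\eta+\delta$.

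Inside the band we use $W\ge G_B|R|^2$ and the convexity of the exponential. Outside we use $W\ge|R|^2\ge1+\ln|R|^2$. With $Z=G_B\eta^{1/\beta}$, Eq. (12) gives

$$1+(1-\eta)(V-1)\ \ge\ \beta Ze^{\delta/\beta}+1-\beta-\delta .$$

For $Z\ge1$ the right side is at least $\beta Z+1-\beta$. It follows that

$$G_B\ \le\ \eta^{-1/\beta}\Big[1+\frac{(1-\eta)(V-1)}{\beta}\Big],\tag{25}$$

and for $Z<1$ this holds trivially.

The optimum in Eq. (15) equals $\eta^{-1/\beta}[1+(1-\eta)(V-1)]^{1/\beta}$. By Bernoulli's inequality it is strictly larger whenever $V>1$ and $\beta<1$. In the limit $\epsilon\ll\beta\ll1$ at fixed $x=\epsilon V/\beta$, the excess noise in the band is

$$\frac{S-S_0}{S_0}\ \ge\ \frac1x\quad\text{(injection)},\qquad\qquad\frac{S-S_0}{S_0}\ \to\ \frac1{e^x-1}\quad\text{(Sec. 4)}.$$

At $x\approx1.793$ the ratio of the two noise levels is the constant in Eq. (24). That constant therefore cannot be lowered by any injection scheme.

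The table gives the width of the band over which the noise amplitude can stay within a given margin of the floor, for $L=4$ km and $\epsilon=10^{-4}$.

| $V$ | Margin | Bound from Eqs. (1), (2) | Exact optimum, Eq. (15) | Injection at most, Eq. (25) |
|---|---|---|---|---|
| 10 | 8% | 22 Hz | 9.6 Hz | 4.6 Hz |
| 100 | 8% | 219 Hz | 96 Hz | 33 Hz |
| 100 | 2% | 195 Hz | 57 Hz | 9.3 Hz |

The scaling differs as well if the floor is to be touched. Suppose that $S\le S_0(1+\Omega^2/\Omega_B^2)$ is required, with $1\ll V\ll1/\epsilon$. Equation (23) achieves $\Omega_B\approx\epsilon V/\tau$. For an injection scheme, Eq. (25) applied to the band $|\Omega|\le\pi\epsilon/2\tau$ gives $\Omega_B\le(\pi e/2)\,\epsilon\sqrt{2V-1}/\tau$.

### 5.3 Conclusions

Injected squeezed vacuum with a suitable spectrum is always within 14% of the optimum in noise amplitude. It is exactly optimal for a white spectrum. For a limited band and $V>1$, the network of Sec. 4 outperforms every injection scheme.

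## 6 The cavity-enhanced interferometer with a lossy port

### 6.1 The loss limit

In real detectors the arms are reached through a fixed coupling mirror and lossy optics. Equation (3) remains valid there, but it is no longer tight. We now derive the tight version for a tuned single-mode cavity with a bright carrier and fixed mirrors:

$$\dot{\hat d}=-(\gamma+\kappa)\hat d+\sqrt{2\gamma}\,\hat v+\sqrt{2\kappa}\,\hat a,$$

$$\hat a=\sqrt{\eta_{\rm in}}\,\hat u+\sqrt{1-\eta_{\rm in}}\,\hat v_{\rm in},\qquad\hat y=\sqrt{\eta_{\rm out}}\,(\hat a-\sqrt{2\kappa}\,\hat d)+\sqrt{1-\eta_{\rm out}}\,\hat v_{\rm out}.\tag{26}$$

Here $\gamma=c\epsilon/4L$ is the arm loss rate, $\kappa$ is the coupling rate, and $\eta_p=\eta_{\rm in}\eta_{\rm out}<1$. As before, the signal displaces $Y_v$, and $V=\Delta^2X_d$.

An arbitrary causal quantum controller receives $\hat y$ and emits $\hat u$. It need not be linear. In this section we assume stationary operation with well-defined spectral densities.

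With $s=-i\Omega$, Eq. (26) gives $\hat y=Q\hat u+M\hat v_*$, where

$$Q=\sqrt{\eta_p}\,\frac{s+\gamma-\kappa}{s+\gamma+\kappa},\qquad M=\sqrt{1-\eta_p}\,\frac{s+\Omega_0}{s+\gamma+\kappa},\qquad\Omega_0^2=(\gamma+\kappa)^2+\frac{4\gamma\kappa\eta_p}{1-\eta_p}.\tag{27}$$

Since $|Q|^2+|M|^2=1$, the field $\hat v_*$ is a normalized causal combination of the three loss vacua, and is itself a vacuum field. It contains $\hat v$ with the coefficient $E=-\sqrt{4\gamma\kappa\eta_{\rm out}/(1-\eta_p)}\,/(s+\Omega_0)$. The floor becomes

$$S_{\rm loss}(\Omega)=\frac{S_0}{|E|^2}=S_0\,\frac{(1-\eta_p)(\Omega^2+\Omega_0^2)}{4\gamma\kappa\,\eta_{\rm out}}.\tag{28}$$

To first order in the losses, this is the arm and recycling-cavity loss limit of [Miao et al. (2019)]. From here on $G=1/(1-S_{\rm loss}/S)$.

### 6.2 The weighted sum rule

At each frequency the scattering from $(\hat u,\hat v,\hat v_{\rm in},\hat v_{\rm out})$ to $\hat y$ and the three lost fields is unitary. Any combination of inputs orthogonal to $\hat y$ is therefore a combination of lost fields. This applies to the loss vacua orthogonal to $\hat v_*$, and to

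$$\hat w_*=\frac{\sqrt{\eta_p}\,(s+\kappa-\gamma)\,\hat v_*-\sqrt{1-\eta_p}\,(s-\Omega_0)\,\hat u}{s+\kappa+\gamma}.\tag{29}$$

Up to lost fields, the signal generator $X_v$ thus equals $E^*X_{v_*}$. Subtracting the best multiple of $X_{w_*}$, as in Sec. 3.2, again gives $G\le W/|R|^2$. Now $W$ is the spectrum of $X_{w_*}$, and $R$ is its cross-spectrum with $X_{v_*}$.

The field $\hat u(t)$ depends only on the controller's own operators and on the past of $\hat v_*$. The cross-spectrum $C(s)$ of $X_u$ with $X_{v_*}$ is therefore analytic for $\mathrm{Re}\,s>0$. Finite $V$ makes $C/(s+\gamma+\kappa)$ square-integrable. The coefficient of $\hat u$ in Eq. (29) vanishes at $s=\Omega_0$, so no controller can change the value

$$R(s=\Omega_0)=\sqrt{\eta_*}\equiv\sqrt{\eta_p}\;\frac{\Omega_0+\kappa-\gamma}{\Omega_0+\kappa+\gamma}.\tag{30}$$

The map $z=(s-\Omega_0)/(s+\Omega_0)$ sends the half plane to the unit disc and this point to its centre. It turns the average over the circle into

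$$\langle f\rangle_0=\int_{-\infty}^{\infty}\frac{d\Omega}{\pi}\,\frac{\Omega_0\,f(\Omega)}{\Omega^2+\Omega_0^2}.$$

Jensen's inequality for analytic functions then gives $\langle\ln|R|^2\rangle_0\ge\ln\eta_*$.

It remains to relate $W$ to $V$. We calculate the amplitude-quadrature spectrum $W_l$ of the field lost from the arms, $\hat l=\hat v-\sqrt{2\gamma}\,\hat d$, in two ways.

First, the cross-spectrum of $X_d$ with $X_v$ is $(\sqrt{2\gamma}+\sqrt{2\kappa\eta_{\rm in}}\,CE)/(s+\gamma+\kappa)$. Its second term is a product of two causal square-integrable functions and integrates to zero. Hence $\int(W_l-1)\,d\Omega/2\pi=2\gamma(V-1)$.

Second, $\hat l$ is orthogonal to $\hat y$. It therefore equals $\zeta\hat w_*$ plus a vacuum field independent of $\hat u$ and $\hat v_*$, so that $W_l-1=|\zeta|^2(W-1)$. Comparing the coefficients of $\hat u$ gives $|\zeta|^2=4\gamma\kappa\eta_{\rm in}/[(1-\eta_p)(\Omega^2+\Omega_0^2)]$. Together,

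$$\langle W\rangle_0=1+\frac{(1-\eta_p)\,\Omega_0}{\eta_{\rm in}\,\kappa}(V-1).\tag{31}$$

Concavity of the logarithm now yields

$$\boxed{\ \Big\langle\ln\frac{S}{S-S_{\rm loss}}\Big\rangle_0\ \le\ \ln\frac{1+\frac{(1-\eta_p)\Omega_0}{\eta_{\rm in}\kappa}(V-1)}{\eta_*}\ }\tag{32}$$

### 6.3 Reaching the weighted sum rule

Place a mirror of amplitude reflectivity $\rho=Q(\Omega_0)$ at the port. Its outer fields $\hat u'$ and $\hat y'$ obey $\hat u=\rho\hat y+\sqrt{1-\rho^2}\,\hat u'$ and $\hat y'=\sqrt{1-\rho^2}\,\hat y-\rho\hat u'$. Equation (27) implies $Q(\Omega_0)Q(-\Omega_0)=1$, and

$$Q-\rho=\frac{2\kappa\sqrt{\eta_p}}{\Omega_0+\kappa+\gamma}\,\frac{s-\Omega_0}{s+\kappa+\gamma},\qquad1-\rho Q=\frac{2\kappa}{\Omega_0+\kappa-\gamma}\,\frac{s+\Omega_0}{s+\kappa+\gamma}.$$

Consequently,

$$\hat y'=\frac{(Q-\rho)\,\hat u'+\sqrt{1-\rho^2}\,M\hat v_*}{1-\rho Q}=\sqrt{\eta_*}\,z\,\hat u'+\sqrt{1-\eta_*}\,\hat v_* .\tag{33}$$

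This is Eq. (16) with transmission $\eta_*$. The delay has been replaced by $z(s)$, the reflection from a lossless cavity of half-width $\Omega_0$.

We make the same replacement for all delays in Sec. 4, including the idler's. The network then realizes any $G$ of the class in Sec. 4.3, now as a function of $z(s)$, with $\langle\ln G\rangle_0=-\ln\cos^2\vartheta$. By Eqs. (17) and (19), its lost amplitude quadrature is $\sqrt{\eta_*}\,X_w/\cos\vartheta$. Thus $W=\eta_*/\cos^2\vartheta$ at all frequencies, and Eq. (31) shows that Eq. (32) holds with equality.

### 6.4 Conclusions

Equation (32) is the exact price, in arm power fluctuations, of approaching the dissipation limit. For constant $G$, the optimal network is just frequency-independent squeezed vacuum injected through a signal-extraction mirror of reflectivity $\rho^2$.

As an example, take the Advanced LIGO values of [Miao et al. (2019)]: $\epsilon=10^{-4}$, $1-\eta_p=10^{-3}$, and an input mirror transmission of 0.014. Then $\Omega_0/2\pi\approx227$ Hz, and the right side of Eq. (32) is about $\ln(1+0.0055\,V)$. Staying within a factor of two of $S_{\rm loss}$ at all frequencies requires $V\gtrsim180$. Staying within 8% in amplitude requires $V\gtrsim1100$, or 30 dB, whatever the controller.

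## 7 Summary and Outlook

The noise spectra of a lossy interferometer with a bright carrier are characterized by one inequality, Eq. (3), in terms of light power, loss and power fluctuations. It contains the loss limit and the integrated energetic quantum limit, and unlike their combination it is attainable. It turns the practical optimality of injected squeezed vacuum into a sharp constant, and shows that squeezing inside the loop can do better. Equation (32) gives the corresponding characterization with injection and readout loss.

The bounds remain valid for imperfect controllers, but the networks that attain them assume lossless gates, idlers and filters. The gate gain $g$ becomes large in a high-finesse cavity, and this effort is not counted in $V$. No claim is made that these networks are practical today. The results concern weak signals in linear response. Non-Gaussian light can still be advantageous for estimating stochastic signal power [Gardner et al. (2025)] or in the presence of phase noise [Maliakal et al. (2026)]. A tight sum rule that includes both port loss and uncancelled radiation pressure remains open.

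## References

- Bode, H. W., 1945. *Network Analysis and Feedback Amplifier Design*. Van Nostrand.
- Braginsky, V. B., Gorodetsky, M. L., Khalili, F. Ya., Thorne, K. S., 2000. AIP Conf. Proc. 523, 180.
- Braunstein, S. L., 2005. Phys. Rev. A 71, 055801.
- Braunstein, S. L., Caves, C. M., 1994. Phys. Rev. Lett. 72, 3439.
- Caves, C. M., 1981. Phys. Rev. D 23, 1693.
- Chaudhuri, S., Irwin, K. D., Graham, P. W., Mardon, J., 2018. arXiv:1803.01627.
- Darlington, S., 1939. J. Math. and Phys. 18, 257.
- Demkowicz-Dobrzański, R., Banaszek, K., Schnabel, R., 2013. Phys. Rev. A 88, 041802(R).
- Ding, J., Gardner, J. W., Gefen, T., Chen, Y., 2026. arXiv:2606.29616.
- Escher, B. M., de Matos Filho, R. L., Davidovich, L., 2011. Nat. Phys. 7, 406.
- Fano, R. M., 1950. J. Franklin Inst. 249, 57.
- Fujiwara, A., Imai, H., 2008. J. Phys. A 41, 255304.
- Gardner, J. W., et al., 2024. Phys. Rev. Lett. 132, 130801.
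- Gardner, J. W., et al., 2025. PRX Quantum 6, 030311.
- Górecki, W., Albarelli, F., Felicetti, S., Di Candia, R., Maccone, L., 2024. arXiv:2409.18791.
- Korobko, M., Ma, Y., Chen, Y., Schnabel, R., 2019. arXiv:1903.05930.
- Korobko, M., Südbeck, J., Steinlechner, S., Schnabel, R., 2023. Phys. Rev. A 108, 063705.
- Li, X., et al., 2020. arXiv:2012.00836.
- Maliakal, S., et al., 2026. arXiv:2606.19649.
- Miao, H., Smith, N. D., Evans, M., 2019. Phys. Rev. X 9, 011053.
- Mizuno, J., 1995. PhD thesis, Universität Hannover.
- Polloreno, A. M., et al., 2022. arXiv:2203.05520.
- Schnabel, R., 2017. Phys. Rep. 684, 1; arXiv:1611.03986.
- Shi, H., Zhuang, Q., 2023. npj Quantum Inf. 9, 27.
- Tsang, M., 2013. New J. Phys. 15, 073005.
- Tsang, M., Caves, C. M., 2010. Phys. Rev. Lett. 105, 123601.
- Tsang, M., Wiseman, H. M., Caves, C. M., 2011. Phys. Rev. Lett. 106, 090401.
- Vaidyanathan, P. P., 1985. IEEE Trans. Circuits Syst. 32, 918.
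- Vermeulen, S. M., Koca, U. S., McCuller, L., 2026. arXiv:2605.16512.
- Wan, K., Lasenby, R., 2022. Phys. Rev. Research 4, 033092; arXiv:2108.11390.
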